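\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\dsr}{\textup{DSR}$_{\mathrm{TS}}$}
\newcommand{\satr}{\textup{3-SATR}}
\newcommand{\ov}[1]{\overline{#1}}

\title{Short proofs for TS-reconfiguration of dominating sets\\ in circle and circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether one dominating set of a graph can be turned into another by sliding tokens along edges, one at a time, while the graph stays dominated. Bousquet and Joffard proved that it is polynomial on circular-arc graphs and PSPACE-complete on circle graphs. We give short proofs of both theorems. For circle graphs, our reduction uses three chords per variable and five per clause of a 3-CNF formula, and each token is confined to its own triangle. For circular-arc graphs, we reduce the problem to a connectivity test in a graph on the arcs.

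\medskip
\noindent\textbf{Keywords:} reconfiguration, dominating sets, token sliding, circle graphs, circular-arc graphs.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, we are given two solutions of the same instance, and we ask whether small changes can lead from one to the other through solutions only. Such questions have been studied for satisfiability, colorings, independent sets and many other problems; see the surveys~\cite{Heuvel,Nishimura}. This paper is about dominating sets.

A set of vertices is \emph{dominating} if it meets the closed neighborhood of every vertex. We picture its elements as tokens. Depending on the rule, a step adds or removes a token (TAR), sends a token to an arbitrary vertex (token jumping, TJ), or sends a token to a neighbor of its position (token sliding, TS). We work with the last rule. As in~\cite{BDO,BJ}, a vertex may hold several tokens.

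\smallskip
\noindent\textsc{Dominating Set Reconfiguration under Token Sliding} (\dsr)\\
\textbf{Input:} A graph $G$ and dominating sets $D_s$, $D_t$ of $G$.\\
\textbf{Output:} Can $D_s$ be turned into $D_t$ by token slides so that every intermediate set dominates $G$?

\paragraph{Dominating set reconfiguration under token sliding.}
After the work of Haddadan et al.~\cite{Haddadan} on the TAR rule, Bonamy, Dorbec and Ouvrard~\cite{BDO} showed that \dsr{} is PSPACE-complete on split, bipartite and bounded treewidth graphs, and polynomial on cographs and on dually chordal graphs, a class that includes interval graphs. Shortest sequences in trees and interval graphs were later computed in~\cite{KS}, and the parameterized complexity was studied in~\cite{Tape}.

Circular-arc graphs and circle graphs were settled by Bousquet and Joffard~\cite{BJ}. Their hardness proof, the only one we know of, adapts Keil's reduction for \textsc{Dominating Set} in circle graphs~\cite{Keil}. Other reductions for that static problem appear in~\cite{DP,BGMPST} and, for bipartite circle graphs, in~\cite{ACM}.

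\paragraph{Our contribution.}
We give new proofs of the two theorems of~\cite{BJ}.

\begin{theorem}\label{thm:arc}
On circular-arc graphs, \dsr{} can be solved in polynomial time.
\end{theorem}

As in~\cite{BJ}, we first show that dominating sets of equal size that share a maximal arc can be transformed into each other. There, this is derived from the interval case through an auxiliary interval graph. We prove it directly, with the usual greedy exchange argument (compare~\cite{HT,Haddadan,BDO}). The left and right sliding algorithms of~\cite{BJ} are then replaced by one observation: with at least two tokens, consecutive sets of a sequence always share a vertex.

\begin{theorem}\label{thm:circle}
On circle graphs, \dsr{} is PSPACE-complete.
\end{theorem}

For a formula with $n$ variables and $m$ clauses, the reduction of~\cite{BJ} has $\Omega(n^2m^2)$ vertices. It stores each variable in a long chain of tokens, copies its value to the clauses along paths, and uses a spare token that travels through the graph. Much of the proof is spent on variables caught in the middle of a flip. Our graph has $3n+5m$ vertices. A variable is stored by one token, it is flipped by one slide, and there is no spare token.

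We start from the textbook reduction from satisfiability to domination, which has a triangle for each variable and a vertex for each clause. The obstacle is that the interval of a clause has two extremities and must reach three literals. We therefore split $a\vee b\vee c$ into
\[
(a\vee b\vee y)\wedge(a\vee c\vee \ov y)
\]
and draw the triangle of the new variable $y$ \emph{inside} the interval of $a$. An extremity placed in $y$ or in $\ov y$ then reaches $a$ as well, so both new clauses can be drawn.

The new point is this nested drawing. Splitting clauses is standard, and the fact that it preserves connectivity is an instance of the faithful expressibility of Gopalan et al.~\cite{GKMP}. Short disjoint chords are also used to locate the tokens by counting in~\cite{Keil,BGMPST,BJ}. Our clause intervals can be read as paths to be cut in the tree of nested literals, which is reminiscent of the reduction from 3-SAT to multicut in trees~\cite{CFR}.

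We rely on three outside results: the recognition of circular-arc graphs, Savitch's theorem, and the hardness of satisfiability reconfiguration, which is also the starting point of~\cite{BJ}. We do not know whether Theorem~\ref{thm:circle} extends to bipartite circle graphs.

\section{Preliminaries}

Graphs are finite and simple, and $N[v]$ is the set formed by $v$ and its neighbors. Dominating sets are multisets; sizes and inclusions take multiplicities into account. We write $D+v$ and $D-v$ for the result of adding or removing one token on $v$. For an edge $uv$ with $u\in D$, the \emph{move} $u\leadsto v$ replaces $D$ by $D-u+v$. We write $D\sim D'$ if some sequence of moves leads from $D$ to $D'$ through dominating sets. Moves are reversible, so $\sim$ is an equivalence relation.

\section{A polynomial time algorithm for circular-arc graphs}

A \emph{circular-arc graph} is the intersection graph of a family of closed arcs of a circle. Such a family can be computed from the graph in polynomial time~\cite{McConnell}, and we identify vertices with arcs. An arc is \emph{maximal} if no arc of the family strictly contains it. Tokens never leave their connected component, so components can be treated separately. We thus assume that $G$ is connected.

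Fix a maximal arc $u$, and view its complement $L$ in the circle as an open interval of the real line. For every arc $d$, the set $d\cap L$ is empty or an interval, since otherwise $d$ would strictly contain $u$. When it is not empty, let $r(d)=\sup(d\cap L)$.

For a multiset $P$ containing $u$, we define the \emph{greedy completion} $P^*$. If $P$ is dominating, then $P^*=P$. Otherwise, the arcs not dominated by $P$ are contained in $L$. Let $w$ be one of them with $r(w)$ minimum, let $z\in N[w]$ have $r(z)$ maximum, and set $P^*=(P+z)^*$. Ties are broken by a fixed order. Each round dominates a new vertex, so $P^*$ is a dominating set computable in polynomial time.

\begin{lemma}\label{lem:greedy}
If $D$ is a dominating set containing $P$, then $D\sim D'$ for some $D'$ containing $P^*$.
\end{lemma}

\begin{proof}
By induction on the number of rounds, it suffices to reach a set containing $P+z$, with $w$ and $z$ as above. Let $d\in D\cap N[w]$. Since $P$ does not dominate $w$, the set $D-d$ contains $P$.

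We first show that $D-d+e$ is dominating whenever $e\in N[w]$ and $r(e)\ge r(d)$. We only have to consider an arc $t$ that meets $d$ and is not dominated by $P$. As $t$ meets $d$, it starts no later than $r(d)\le r(e)$. As $e$ meets $w$, the interval $e\cap L$ has a point no later than $r(w)\le r(t)$. So $t$ lies neither entirely after nor entirely before $e\cap L$, and $t$ meets $e$.

The arc $z$ meets $w$ and $r(z)\ge r(w)$, so $z$ contains the point $r(w)$. If $r(d)\ge r(w)$, then $d$ contains this point too, and we apply $d\leadsto z$. Otherwise we apply $d\leadsto w$ and then $w\leadsto z$. (A move from a vertex to itself is skipped.) By the previous paragraph, all the sets obtained are dominating.
\end{proof}

\begin{corollary}\label{cor:greedy}
Let $u$ be a maximal arc and $k$ an integer.
\begin{enumerate}
\item[(i)] If two dominating sets $D$ and $D'$ of size $k$ both contain $u$, then $D\sim D'$.
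\item[(ii)] For $v\neq u$, some dominating set of size $k$ contains $u$ and $v$ if and only if $|\{u,v\}^*|\le k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{lem:greedy}, both sets can be transformed into sets containing $\{u\}^*$. Since $\{u\}^*$ is dominating and $G$ is connected, the other tokens can then all be walked to $u$. We reach the same set in both cases.

(ii) The condition is necessary by Lemma~\ref{lem:greedy}. It is sufficient because we may add tokens to $\{u,v\}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
We may assume that $|D_s|=|D_t|=k$, as the answer is negative otherwise. If $k=1$, the two dominating vertices are equal or adjacent, and the answer is positive. Let $k\ge 2$.

For each arc $v$, choose a maximal arc $\mu(v)$ containing it. Then $N[v]\subseteq N[\mu(v)]$, so sliding the tokens one by one shows that $D\sim\mu(D)$ for every dominating set $D$. Let $H$ be the graph on the maximal arcs in which two arcs are adjacent when some dominating set of size $k$ contains both. By Corollary~\ref{cor:greedy}(ii), we can build $H$ in polynomial time. For every dominating set $D$ of size $k$, the arcs of $\mu(D)$ form a clique of $H$, and so lie in a single component. It remains to prove the following.

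\begin{claim}
$D_s\sim D_t$ if and only if $\mu(D_s)$ and $\mu(D_t)$ lie in the same component of $H$.
\end{claim}

Two consecutive sets $D,D'$ of a sequence from $D_s$ to $D_t$ share $k-1\ge1$ tokens. Hence $\mu(D)$ and $\mu(D')$ share an arc, and the component never changes along the sequence.

Conversely, let $u_0,\dots,u_q$ be a path of $H$ from an arc of $\mu(D_s)$ to an arc of $\mu(D_t)$. For $1\le i\le q$, let $D_i$ be a dominating set of size $k$ containing $u_{i-1}$ and $u_i$. Consecutive terms of $\mu(D_s),D_1,\dots,D_q,\mu(D_t)$ share a maximal arc, so $D_s\sim D_t$ by Corollary~\ref{cor:greedy}(i).
\end{proof}

\section{PSPACE-hardness for circle graphs}

A \emph{circle graph} is the intersection graph of a family of chords of a circle. Cutting the circle open gives the following equivalent description. The vertices are intervals $I=[\ell(I),r(I)]$ of the real line, with all extremities distinct, and $I$ is adjacent to $J$ when $I$ contains exactly one extremity of $J$. In particular, disjoint intervals and nested intervals are not adjacent.

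We reduce from the following problem, proved PSPACE-complete by Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}.

\smallskip
\noindent\textsc{3-Satisfiability Reconfiguration} (\satr)\\
\textbf{Input:} A CNF formula $F$ with at most three literals per clause, and satisfying assignments $A_s$, $A_t$.\\
\textbf{Output:} Can $A_s$ be turned into $A_t$ by flipping one variable at a time so that $F$ stays satisfied?
\smallskip

We may assume that each clause has exactly three literals, on distinct variables. Indeed, delete repeated literals, and delete clauses that contain a variable and its negation. Then, as long as some clause $C$ is too short, replace it by $C\vee z$ and $C\vee\ov z$, where $z$ is a new variable set to $0$ in $A_s$ and $A_t$. The value of the formula does not depend on $z$, so the answer is unchanged. Let $x_1,\dots,x_n$ be the variables, and let $C_j=a_j\vee b_j\vee c_j$, for $1\le j\le m$, be the clauses.

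\subsection{The reduction}

A \emph{switch} for a variable $z$ consists of two \emph{literal} intervals, named $\ov z$ and $z$, and a \emph{guard} $g_z$, with
\[
\ell(\ov z)<\ell(g_z)<\ell(z)<r(\ov z)<r(g_z)<r(z).
\]
The \emph{slot} of $\ov z$ is the open interval $(\ell(\ov z),\ell(g_z))$, and the \emph{slot} of $z$ is $(r(g_z),r(z))$. So the slot of a literal lies in that literal and avoids the other two intervals of the switch.

The circle graph $G_F$ is built in three steps, with all extremities distinct (see Figure~\ref{fig:clause}).
\begin{enumerate}
\item Place pairwise disjoint switches for $x_1,\dots,x_n$.
\item For each $j$, place a switch for a new variable $y_j$ inside the slot of $a_j$. These $m$ switches are pairwise disjoint.
\item For each $j$, add two \emph{clause intervals}. The interval $p_j$ has one extremity in the slot of $y_j$ and the other in the slot of $b_j$. The interval $q_j$ has one extremity in the slot of $\ov{y_j}$ and the other in the slot of $c_j$. The extremities in the slots of $b_j$ and $c_j$ are chosen outside all the switches of Step~2.
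\end{enumerate}
There are $3n+5m$ intervals. Only the order of their extremities matters, so $G_F$ can be built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.35cm,y=0.34cm,font=\small]
\draw[|-|,thick] (0,0) node[left]{$\ov{x_1}$} -- (3,0);
\draw[|-|,gray] (1,1.5) node[left]{$g_{x_1}$} -- (4,1.5);
\draw[|-|,thick] (2,3) node[left]{$x_1$} -- (15,3);
\draw[|-|,thick] (5,4.5) node[left]{$\ov{y_j}$} -- (10,4.5);
\draw[|-|,gray] (8,6) node[left]{$g_{y_j}$} -- (11,6);
\draw[|-|,thick] (9,7.5) node[left]{$y_j$} -- (14,7.5);
\draw[|-|,thick] (17,0) node[left]{$\ov{x_2}$} -- (22,0);
\draw[|-|,gray] (20,1.5) node[left]{$g_{x_2}$} -- (23,1.5);
\draw[|-|,thick] (21,3) node[left]{$x_2$} -- (26,3);
\draw[|-|,thick] (28,0) node[left]{$\ov{x_3}$} -- (33,0);
\draw[|-|,gray] (31,1.5) node[left]{$g_{x_3}$} -- (34,1.5);
\draw[|-|,thick] (32,3) node[left]{$x_3$} -- (37,3);
\draw[|-|,very thick] (12.5,-2) node[left]{$p_j$} -- (18.5,-2);
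\draw[|-|,very thick] (6.5,-3.5) node[left]{$q_j$} -- (35.5,-3.5);
\draw[dotted] (12.5,-2) -- (12.5,7.5) (18.5,-2) -- (18.5,0)
              (6.5,-3.5) -- (6.5,4.5) (35.5,-3.5) -- (35.5,3);
\foreach \P in {(12.5,3),(12.5,7.5),(18.5,0),(6.5,3),(6.5,4.5),(35.5,3)}
  \fill \P circle (1.6pt);
\end{tikzpicture}
\caption{The intervals for a clause $C_j=x_1\vee\ov{x_2}\vee x_3$. Dots mark the neighbors of $p_j$ and $q_j$ in the switches.}
\label{fig:clause}
\end{figure}

\subsection{Basic properties of $G_F$}

\begin{lemma}\label{lem:edges}
Each switch induces a triangle, and no edge joins two different switches. Among the intervals of the switches, the neighbors of $p_j$ are exactly $a_j,b_j,y_j$, and the neighbors of $q_j$ are exactly $a_j,c_j,\ov{y_j}$.
\end{lemma}

\begin{proof}
The order of the extremities makes the three intervals of a switch pairwise adjacent. Intervals of different switches are disjoint, except that $a_j$ contains the whole switch of $y_j$. Neither situation gives an edge.

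Among the intervals of the switches, one extremity of $p_j$ lies only in $y_j$ and $a_j$, and the other lies only in $b_j$. Since $a_j\ne b_j$, these three intervals contain exactly one extremity of $p_j$, and the others contain none. The same argument applies to $q_j$.
\end{proof}

The edges between clause intervals are irrelevant, because the next lemma shows that these intervals never hold a token. Let $K=n+m$ be the number of switches.

\begin{lemma}\label{lem:dom}
A multiset $D$ of size $K$ dominates $G_F$ if and only if it has exactly one token in each switch and, for every $j$, it meets both $\{a_j,b_j,y_j\}$ and $\{a_j,c_j,\ov{y_j}\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edges}, the closed neighborhood of a guard is its switch. So a dominating set of size $K$ has one token in each of the $K$ switches, and no other token. Any such set dominates all the switches, since they are triangles. By Lemma~\ref{lem:edges}, it dominates $p_j$ and $q_j$ exactly when it meets the two triples.
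\end{proof}

For an assignment $A$ satisfying $F$, let $D_F(A)$ consist of the $n$ literals that are true under $A$ and, for each $j$, of $y_j$ if $c_j$ is true and of $\ov{y_j}$ if $c_j$ is false. If $c_j$ is true, the two triples are met by $y_j$ and $c_j$. If $c_j$ is false, they are met by one of $a_j,b_j$ and by $\ov{y_j}$. Hence $D_F(A)$ is a dominating set of size $K$.

\subsection{Safeness of the reduction}

\begin{lemma}\label{lem:forward}
If $(F,A_s,A_t)$ is a yes-instance of \satr, then $D_F(A_s)\sim D_F(A_t)$.
\end{lemma}

\begin{proof}
It suffices to simulate one flip between satisfying assignments $A$ and $A'$. Let $\lambda$ be the literal that is true under $A$ and false under $A'$. Starting from $D_F(A)$, apply in this order:
\begin{itemize}
\item the moves $y_j\leadsto\ov{y_j}$ for all $j$ with $c_j=\lambda$;
\item the move $\lambda\leadsto\ov\lambda$;
\item the moves $\ov{y_j}\leadsto y_j$ for all $j$ with $c_j=\ov\lambda$.
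\end{itemize}
This leads to $D_F(A')$ and keeps one token in each switch, so we only need to check the clause intervals.

At any time, $y_j$ holds a token only if $c_j$ does. Thus $q_j$ is always dominated, by $c_j$ or by $\ov{y_j}$. Next, $C_j$ has a literal that is true under both $A$ and $A'$, for otherwise it would contain both $\lambda$ and $\ov\lambda$. If this literal is $a_j$ or $b_j$, its token never moves and dominates $p_j$. If it is $c_j$, then $y_j$ holds a token that never moves and dominates $p_j$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $D_F(A_s)\sim D_F(A_t)$, then $(F,A_s,A_t)$ is a yes-instance of \satr.
\end{lemma}

\begin{proof}
For a dominating set $D$ of size $K$, let $A(D)$ be the assignment in which $x_i$ is true if and only if $x_i\in D$. By Lemma~\ref{lem:dom}, each switch holds exactly one token, so every literal of $F$ that belongs to $D$ is true under $A(D)$. For each $j$, one of $y_j,\ov{y_j}$ is not in $D$, so Lemma~\ref{lem:dom} also shows that one of $a_j,b_j,c_j$ is in $D$. Therefore $A(D)$ satisfies $F$.

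A move between dominating sets of size $K$ keeps one token in each switch. So it takes place within a switch, and changes at most one variable of $A(D)$. Applying $D\mapsto A(D)$ to a sequence from $D_F(A_s)$ to $D_F(A_t)$ and deleting consecutive repetitions gives a sequence of flips from $A_s$ to $A_t$ through satisfying assignments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
A nondeterministic algorithm can guess the moves one by one while storing only the current dominating set. Since $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch}, the problem is in PSPACE. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, the map $(F,A_s,A_t)\mapsto(G_F,D_F(A_s),D_F(A_t))$ is a polynomial time reduction from \satr, so the problem is PSPACE-hard.
\end{proof}

\begin{remark}
The sets $D_F(A)$ are minimum dominating sets, no vertex ever holds two tokens, and the proof of Lemma~\ref{lem:backward} does not use that moves follow edges. So Theorem~\ref{thm:circle} also holds for minimum dominating sets, when stacking tokens is forbidden, and under token jumping.
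\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ACM} A.~K. Abu-Affash, P.~Carmi, and J.~S.~B. Mitchell. The minimum dominating set problem on bipartite circle graphs: complexity and approximation. arXiv:2607.06251, 2026.

\bibitem{BDO} M.~Bonamy, P.~Dorbec, and P.~Ouvrard. Dominating sets reconfiguration under token sliding. \emph{Discrete Appl. Math.}, 301:6--18, 2021.

\bibitem{Tape} N.~Bousquet, Q.~Deschamps, A.~Mary, A.~E. Mouawad, and T.~Pierron. The tape reconfiguration problem and its consequences for dominating set reconfiguration. arXiv:2505.00988, 2025.

\bibitem{BGMPST} N.~Bousquet, D.~Gon\c{c}alves, G.~B. Mertzios, C.~Paul, I.~Sau, and S.~Thomass\'e. Parameterized domination in circle graphs. arXiv:1205.3728, 2012.

\bibitem{BJ} N.~Bousquet and A.~Joffard. TS-reconfiguration of dominating sets in circle and circular-arc graphs. arXiv:2102.10568, 2021.

\bibitem{CFR} G.~C\u{a}linescu, C.~G. Fernandes, and B.~Reed. Multicuts in unweighted graphs and digraphs with bounded degree and bounded tree-width. \emph{J. Algorithms}, 48(2):333--359, 2003.

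\bibitem{DP} M.~Damian and S.~V. Pemmaraju. APX-hardness of domination problems in circle graphs. \emph{Inform. Process. Lett.}, 97(6):231--237, 2006.

\bibitem{GKMP} P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.}, 38(6):2330--2355, 2009.

\bibitem{Haddadan} A.~Haddadan, T.~Ito, A.~E. Mouawad, N.~Nishimura, H.~Ono, A.~Suzuki, and Y.~Tebbal. The complexity of dominating set reconfiguration. \emph{Theoret. Comput. Sci.}, 651:37--49, 2016.

\bibitem{Heuvel} J.~van den Heuvel. The complexity of change. In \emph{Surveys in Combinatorics 2013}, pages 127--160. Cambridge University Press, 2013.

\bibitem{HT} W.-L. Hsu and K.-H. Tsai. Linear time algorithms on circular-arc graphs. \emph{Inform. Process. Lett.}, 40(3):123--129, 1991.

\bibitem{Keil} J.~M. Keil. The complexity of domination problems in circle graphs. \emph{Discrete Appl. Math.}, 42(1):51--63, 1993.

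\bibitem{KS} J.~M. K\v{r}i\v{s}\v{t}an and J.~Svoboda. Shortest dominating set reconfiguration under token sliding. arXiv:2307.10847, 2023.

\bibitem{McConnell} R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica}, 37(2):93--147, 2003.

\bibitem{Nishimura} N.~Nishimura. Introduction to reconfiguration. \emph{Algorithms}, 11(4):52, 2018.

\bibitem{Savitch} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.}, 4(2):177--192, 1970.

\end{thebibliography}

\end{document}
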